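# On the Completeness of Ranking Supermartingales for Higher Moments under Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector-valued supermartingales of Kura, Urabe and Hasuo bound the $K$-th moment of a randomized program's runtime. They are sound for all programs, but exact only in the absence of nondeterminism. We prove a converse of soundness for all programs: for every real $p>K$, the best certified bound is at most a constant times the worst-case $p$-th moment raised to the power $K/p$. We determine the optimal constant for every $K$ and $p$. We then introduce supermartingales with finitely many extra components, whose bounds converge to the exact $K$-th moment whenever a higher moment is finite. Finally, we show that the higher moment cannot be dispensed with. For each $K\ge2$ there is a single program with finite $K$-th moment on which every sound proof rule using a fixed number of expectations per step fails.

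## 1 Introduction

Ranking supermartingales reduce the runtime analysis of a randomized program to inequalities about single steps. For the expected runtime this reduction loses nothing, even against a demonic scheduler [13]. Kura, Urabe and Hasuo [8] extended the method to higher moments, and hence to tail probabilities. Their main theorem says that a ranking supermartingale $(\eta_1,\dots,\eta_K)$ bounds the worst-case moments $M_1,\dots,M_K$ of the runtime. Writing $(v_1,\dots,v_K)$ for the least such supermartingale, it reads
$$M_K\le v_K .$$

**Our Problem: Completeness.** Equality holds without nondeterminism. With nondeterminism, [8, Example 3.8] has $M_2=36$ and $v_2=37.5$. That paper ends by asking whether the loss is unbounded, whether restricting nondeterminism helps, and whether some other notion of supermartingale is complete.

There is a classical way to regain exactness, which is to add the elapsed time to the state [1, 7, 12]. A certificate then has one component for each possible elapsed time. We ask what can be achieved with finitely many components.

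**Our Method: Bellman Functions, Random Clocks, and Convexity.** We compare supermartingales with the time-dependent value function. An extremal concave function gives the optimal comparison, and a random clock gives finite-dimensional approximations. For the impossibility result, Carathéodory's theorem lets us alter a program in a way that a given certificate cannot detect.

**Our Contributions.** Let $K\ge 2$.

- We make the main theorem of [8] two-sided. For every program and every real $p>K$,
$$M_K\;\le\; v_K\;\le\;\Lambda_{K,p}\,M_p^{K/p},$$
where $\Lambda_{K,p}\le p/(p-K)$ is explicit and optimal (Thm. 3.3). The ratio $v_K/M_K$ itself is unbounded.
- If each run meets at most $n$ nondeterministic choices, the worst ratio $v_K/M_K$ is $\Theta(n^{1-1/K})$ (Thm. 3.5).
- We define *phased* ranking supermartingales. They are vector-valued, have linear axioms, and certify bounds arbitrarily close to $M_K$ whenever $M_p<\infty$ for some $p>K$ (Thm. 4.2).
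- No sound finite-dimensional rule is complete for $M_K<\infty$. None approximates $M_K$ within a constant factor, even on programs with all moments finite (Thm. 5.2).

**Organization.** After the preliminaries in §2, we study the supermartingales of [8] in §3 and phased ones in §4. The impossibility theorem is in §5. Related and future work are in §6 and §7. The longer proofs are given in full in the appendices.

## 2 Preliminaries

Programs are probabilistic control flow graphs (pCFGs), as in [8]. A pCFG has finitely many locations and real variables. A location branches deterministically, probabilistically or nondeterministically, or performs an assignment. The assigned value is a Borel function of the variables, a sample from a fixed distribution, or a nondeterministic element of a Borel set.

Fix an *invariant* $I$, that is, a Borel set of configurations containing the initial one and closed under successors. Fix also a Borel *destination* $C\subseteq I$. Let $T$ be the number of steps needed to reach $C$. For real $p\ge1$, put
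$$M_p(c)=\sup_\sigma\mathbb E_{c,\sigma}[T^p],$$
where $\sigma$ ranges over history-dependent schedulers. When $c$ is omitted, it is the initial configuration.

Let $A(c)$ be the set of successor distributions at $c$. It consists of Dirac measures if $c$ is nondeterministic, and is a singleton otherwise. The nexttime operator
$$(\mathbb X\eta)(c)=\sup_{\alpha\in A(c)}\int\eta\,d\alpha$$
is monotone, positively homogeneous, countably subadditive and $\omega$-continuous. Supermartingales take values in $[0,\infty]$ and are upper semianalytic, hence universally measurable. This is the usual class of functions preserved by $\mathbb X$ [3, Ch. 7].

The time-elapse functions are
$$\mathrm{El}^k_s(x_1,\dots,x_K)=\sum_{j=0}^k\binom kj s^{k-j}x_j,\qquad x_0=1 .$$
We have $\partial_s\mathrm{El}^k_s=k\,\mathrm{El}^{k-1}_s$. The vectors $\mathrm{El}_s=(\mathrm{El}_s^k)_{k=1}^K$ satisfy $\mathrm{El}_s\circ\mathrm{El}_{s'}=\mathrm{El}_{s+s'}$.

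**Definition 2.1 ([8]).** A *ranking supermartingale for $K$-th moments* is a map $\eta:I\to[0,\infty]^K$ with $\eta_k\ge\mathbb X(\mathrm{El}_1^k\circ\eta)$ on $I\setminus C$ for $1\le k\le K$.

By Kleene's theorem there is a least one, $v=\sup_i v^{(i)}$. Here $v^{(0)}=0$, and $v_k^{(i+1)}$ equals $\mathbb X(\mathrm{El}_1^k\circ v^{(i)})$ off $C$ and $0$ on $C$. The component $v_k$ does not depend on $K\ge k$. Soundness [8, Thm. 3.13] states that $M_k\le v_k$.

We use the following standard fact. It is total-reward dynamic programming [3, Ch. 9] on pairs $(c,t)$, with the nonnegative reward $\varphi(t+1)-\varphi(t)$.

**Fact 2.2.** *Let $\varphi:\mathbb R\to[0,\infty)$ be nondecreasing, with $\varphi(\infty)=\sup\varphi$. Then $f(c,t)=\sup_\sigma\mathbb E_{c,\sigma}[\varphi(t+T)]$ is upper semianalytic and satisfies*
$$f(c,t)=\varphi(t)\quad(c\in C),\qquad f(c,t)=\big(\mathbb X f(\cdot,t+1)\big)(c)\quad(c\notin C).$$
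*It is the increasing limit of the iterates of this recursion, started from $f^{(0)}(c,t)=\varphi(t)$.*

We write $f_p$ for the function obtained from $\varphi(t)=t_+^p$, where $t_+=\max(t,0)$. Thus $f_p(c,0)=M_p(c)$. Minkowski's inequality gives
$$f_p(c,t+s)^{1/p}\le f_p(c,t)^{1/p}+s_+ . \tag{1}$$

## 3 A Converse of Soundness

### 3.1 From Tail Probabilities to Supermartingales

We begin with a short argument that gives a non-optimal constant. Let $G_d(c)=\sup_\sigma\Pr_{c,\sigma}(T\ge d)$. Let $\hat T_c$ be a random variable in $\mathbb N\cup\{\infty\}$ with $\Pr(\hat T_c\ge d)=G_d(c)$.

**Proposition 3.1.** *For $t\ge0$ and real $p>k$,*
$$\mathrm{El}^k_t(v(c))\;\le\;\mathbb E[(t+\hat T_c)^k]\;\le\;\frac p{p-k}\,f_p(c,t)^{k/p}.$$

*Proof.* Put $a_d=d^k-(d-1)^k$ and $\eta_k(c)=\mathbb E[\hat T_c^k]=\sum_{d\ge1}a_dG_d(c)$. Then
$$\mathrm{El}_1^k(\eta(c))=\mathbb E[(1+\hat T_c)^k]=\sum_{d\ge1}a_dG_{d-1}(c).$$
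Fact 2.2 gives $\mathbb XG_{d-1}=G_d$ off $C$. By subadditivity, $\eta$ is a ranking supermartingale. Hence $v\le\eta$, which proves the first inequality.

For the second, Markov's inequality gives $\Pr(t+\hat T_c\ge\lambda)\le\min\{1,f_p(c,t)\lambda^{-p}\}$. Integrate this against $k\lambda^{k-1}d\lambda$. ∎

In particular, a worst-case tail of order $O(d^{-p})$ yields a finite certified bound on the $K$-th moment for every integer $K<p$.

### 3.2 The Optimal Constant

**Definition 3.2 ($\Lambda_{K,p}$).** Fix a real $p>K$. We define continuous functions $b_0,\dots,b_K$ on $[0,1]$, starting with $b_0=1$. Given $b_{k-1}$, put
$$g_k(x)=x^{k-p}-x^k,\qquad \rho_k(x)=\frac{k\,b_{k-1}(x)}{-g_k'(x)}\qquad(0<x\le1).$$
Since $\rho_k(0+)=0$, the function $\rho_k$ has a maximizer $x_k\in(0,1]$. Set
$$b_k(x)=\begin{cases}\rho_k(x_k)\,g_k(x)&x\ge x_k,\\[2pt] \rho_k(x_k)\,g_k(x_k)+k\int_x^{x_k}b_{k-1}(u)\,du&x\le x_k.\end{cases}$$
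Finally, let $\Lambda_{K,p}=b_K(0)$.

Call a pCFG *finite acyclic* if it has no variables and no cycles outside $C$.

**Theorem 3.3.** *Let $K\ge2$ be an integer and $p>K$ a real number.*

1. *For every pCFG and every $c\in I$, we have $v_K(c)\le\Lambda_{K,p}\,M_p(c)^{K/p}$.*
2. *No smaller constant works, even for finite acyclic pCFGs.*
3. *We have $1\le\Lambda_{K,p}\le p/(p-K)$, and $\Lambda_{K,p}=\Theta\big((p-K)^{-(1-1/K)}\big)$ as $p\downarrow K$.*

The proof is in Appendix A. If $M_p$ is finite throughout $I$, then $v$ is real-valued, as required in [8].

**Example 3.4.** For second moments, formula (4) in Appendix A gives
$$\Lambda_{2,p}=\max_{0\le x\le1}\frac{2(p-1)x-px^2+2x^{p+1}}{p-2+2x^p}.$$
For instance, $\Lambda_{2,3}\approx1.107$ and $\Lambda_{2,4}\approx1.039$.

### 3.3 Restricted Nondeterminism

A bound on the number of choices can replace the higher moment.

**Theorem 3.5.** *Let $K\ge2$ and $n\ge1$. If every run from $c$ visits at most $n$ nondeterministic configurations before $C$, then*
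$$v_K(c)\le K2^{K+1}\,n^{1-1/K}M_K(c).$$
*For fixed $K$, there are such finite acyclic pCFGs with $v_K/M_K=\Omega(n^{1-1/K})$.*

The proof is in Appendix B.

## 4 Phased Ranking Supermartingales

The gap between $v_K$ and $M_K$ arises because the best choice for the scheduler depends on the elapsed time. We track that time coarsely, by a clock that advances by $\Delta$ with probability $1/\Delta$ at each step. After $m$ advances we fall back on Def. 2.1.

**Definition 4.1.** Let $m\ge1$ be an integer and $\Delta\ge1$ a real number. An *$(m,\Delta)$-phased ranking supermartingale* consists of a ranking supermartingale $\eta$ for $K$-th moments and functions $\zeta_0,\dots,\zeta_m:I\to[0,\infty]$ such that:

1. $\zeta_m\ge\mathrm{El}^K_{m\Delta}\circ\eta$ on $I$;
2. $\zeta_i\ge(i\Delta)^K$ on $I$, for $i\le m$;
3. $\zeta_i\ge\mathbb X\big((1-\tfrac1\Delta)\zeta_i+\tfrac1\Delta\zeta_{i+1}\big)$ on $I\setminus C$, for $i<m$.

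For fixed $m$ and $\Delta$, these axioms are linear inequalities in the unknown functions. The LP and SDP template reductions of [8, §5] therefore apply to them.

**Theorem 4.2.** *Every phased ranking supermartingale satisfies $M_K\le\zeta_0$. Conversely, suppose $M_p(c)<\infty$ for some $p>K$. Then for every $m\ge1$ there are $\Delta$ and an $(m,\Delta)$-phased ranking supermartingale with*
$$\zeta_0(c)\le M_K(c)+\kappa\, m^{-\frac{p-K}{2(p-K+1)}}\,M_p(c)^{K/p},$$
*where $\kappa$ depends only on $K$ and $p$.*

Thus the number of phases needed for a given relative error depends on the program only through $M_p^{K/p}/M_K$. It does not depend on the time scale of the program.

*Proof.* **Soundness.** The iterates $f_K^{(n)}(c,t)$ of Fact 2.2 are convex in $t$, since integrals and suprema preserve convexity. We show by induction on $n$ that $f_K^{(n)}(\cdot,i\Delta)\le\zeta_i$ for all $i$.

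For $i=m$, the binomial theorem and $M_k\le\eta_k$ give $f_K(\cdot,m\Delta)\le\mathrm{El}^K_{m\Delta}\circ\eta\le\zeta_m$. For $n=0$, and on $C$, use axiom 2. In the remaining case, convexity and the induction hypothesis give
$$f_K^{(n)}(\cdot,i\Delta+1)\le(1-\tfrac1\Delta)\zeta_i+\tfrac1\Delta\zeta_{i+1},$$
and axiom 3 completes the step. Now take $i=0$ and let $n\to\infty$.

**Construction.** Let $\eta=v$, $L=m\Delta$, and
$$H=f_K+\frac p{p-K}L^{K-p}f_p .$$
Off $C$ we have $H(\cdot,t)\ge\mathbb XH(\cdot,t+1)$. Let $S_i$ be a sum of $m-i$ independent geometric variables on $\{1,2,\dots\}$, each of mean $\Delta$. Define $\zeta_i=\mathbb E[H(\cdot,L-S_i)]$.

Since $f_p(\cdot,L)\ge L^p$, we have $f_p(\cdot,L)^{K/p}\le L^{K-p}f_p(\cdot,L)$. Axiom 1 then follows from Prop. 3.1. Axiom 2 follows from $H(\cdot,t)\ge t_+^K$ and Jensen's inequality.

The law of $S_i-1$ is the mixture of the laws of $S_i$ and $S_{i+1}$, with weights $1-1/\Delta$ and $1/\Delta$. Hence
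$$(1-\tfrac1\Delta)\zeta_i+\tfrac1\Delta\zeta_{i+1}=\mathbb E[H(\cdot,L-S_i+1)],$$
and axiom 3 follows by subadditivity.

**Error.** Let $Z=(L-S_0)_+$. A geometric variable of mean $\Delta$ has second moment at most $2\Delta^2$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we obtain $\mathbb E[e^{\lambda(L-S_0)}]\le e^{m\lambda^2\Delta^2}$ for $\lambda\ge0$. So $\Pr(Z\ge z)\le e^{-z^2/(4m\Delta^2)}$, and $\|Z\|_p\le\kappa_p\Delta\sqrt m$ for a constant $\kappa_p$. If $\Delta=1$, then $Z=0$.

We may assume $y=M_p(c)^{1/p}>0$, since otherwise $\Delta=1$ gives $\zeta_0(c)=0$. Put
$$a=\frac1{2(p-K+1)},\qquad \varepsilon=m^{a-1/2}=m^{-a(p-K)},\qquad\Delta=\max\{1,ym^{a-1}\}.$$
Then $\|Z\|_p\le\kappa_p\varepsilon y$ and $L^{K-p}\le\varepsilon y^{K-p}$. By (1) and Minkowski's inequality,
$$\zeta_0(c)\le\big(M_K(c)^{1/K}+\kappa_p\varepsilon y\big)^K+\frac p{p-K}\,\varepsilon y^K(1+\kappa_p\varepsilon)^p .$$
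As $M_K(c)^{1/K}\le y$ and $\varepsilon\le1$, this is at most $M_K(c)+\kappa\varepsilon y^K$. ∎

## 5 No Finite-Dimensional Rule Is Complete

Theorems 3.3 and 4.2 need a moment of order above $K$. We show that no redesign of the axioms removes this need. The following definition allows arbitrary values and arbitrary axioms, and limits only the number of expectations taken per step.

**Definition 5.1.** An *$m$-dimensional rule* consists of a measurable space $D$, measurable maps $\Psi_y:D\to[0,\infty]^m$ for $y\in D$, a function $\mathrm{bd}:D\to[0,\infty]$, and a set of *accepted views*. The *view* of a universally measurable map $\eta:I\to D$ at $c$ consists of:

- the kind of location of $c$, and whether $c\in C$;
- the value $\eta(c)$, and the set of values of $\eta$ on the successors of $c$;
- the set $\{\int\Psi_{\eta(c)}\circ\eta\,d\alpha\mid\alpha\in A(c)\}$.

The map $\eta$ is a *certificate* if all its views are accepted. Its *bound* is $\mathrm{bd}(\eta(c_{\mathrm{init}}))$. The rule is *sound* if, for every pCFG, the bound of every certificate is at least $M_K$.

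Definitions 2.1 and 4.1 give such rules. The definition also permits nonlinear time-elapse functions, lexicographic or cone orders, interval-valued moments, and conditions on the probability that a variant decreases. Signed test functions can be split into positive and negative parts.

**Theorem 5.2.** *Let $K\ge2$. There are pCFGs $\Gamma,\Gamma_1,\Gamma_2,\dots$ such that the following hold for every sound rule of any finite dimension.*

1. *$\Gamma$ has $M_K<\infty$, but no certificate for $\Gamma$ has a finite bound.*
2. *Each $\Gamma_L$ has all moments finite, and $\sup_LM_K^{\Gamma_L}<\infty$. The infimum of the bounds of certificates for $\Gamma_L$ tends to infinity with $L$.*

The pCFG $\Gamma$ encodes the following program, and $\Gamma_L$ truncates it at level $n=L$.

```
n := 0
loop
  j := uniform on {0,...,n}
  if j = n then
     with probability 2^(-K): n := n+1;  otherwise: stop
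  else if * then
     with probability 2^(-K(n-j)): stop;  otherwise: wait 2^j steps
```

The scheduler is offered delays, and pays for each with a risk of stopping. Delays of very different lengths barely reinforce one another, and each length is offered once per level on average. This keeps $M_K$ finite.

Finitely many expectations, however, cannot verify that the offers are spread evenly over many lengths. The same certificate fits a program in which some length is offered about $r$ times. Accepting those offers multiplies the risk by $r$ and the gain by $r^K$. Appendix C gives the proof.

## 6 Related Work

**Martingale-Based Analysis of Moments.** The closest work is [8], which supplies Def. 2.1, its soundness, and its exactness without nondeterminism. Wang, Hoffmann and Reps [16] extend the approach to interval bounds and central moments. Kura, Unno and Tsukada [9] treat lower bounds. Complete rules are known for the expected runtime [13] and for almost-sure termination [10]. Thm. 5.2 shows that higher moments behave differently from the first. The family $(G_d)$ in §3.1 is in the spirit of the distribution-valued ranking functions of [14].

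**Exact Methods.** Adding the accumulated cost to the state is standard in risk-sensitive control [1]. For programs it appears in [7] and, for general monotone objectives, in the transformation of Schröer and Katoen [12]. Verscht et al. [15] handle several objectives under nondeterminism by propagating whole Pareto fronts. Neither approach is confined to a fixed number of expectations per configuration of the original program, so neither conflicts with Thm. 5.2.

**Limits of Dynamic Programming.** Rowland et al. [11] classify the finite families of expected utilities that are closed under Bellman updates. Marthe, Garivier and Vernade [17] classify the continuous functionals that such updates optimize exactly. These results concern exact computation of statistics. Thm. 5.2 allows arbitrary certificates and excludes even a proof of finiteness.

**Borrowed Techniques.** Appendix A uses Burkholder's method of extremal functions for sharp martingale inequalities [5]. The clock in §4 is a discrete form of maturity randomization [4, 6]. Its interpolation step resembles the categorical projection of [2].

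## 7 Conclusions and Future Work

A finite moment of any order above $K$ suffices for the supermartingales of [8] to certify the $K$-th moment, with optimal constant $\Lambda_{K,p}$. Adding phases makes the bound arbitrarily accurate. With only the $K$-th moment finite, no finite-dimensional rule is complete.

**Future Work.** We do not know the optimal rate in Thm. 4.2. Our existence results are semantic, and do not guarantee certificates within linear or polynomial templates. The program in Thm. 5.2 uses a uniform sample and a nonlinear update, so complete rules may exist for narrower classes such as affine programs.

# Appendix

## A Proof of Theorem 3.3

On the domain $t\ge0$, $w\ge t^p$, define $B_0=1$ and
$$B_k(t,w)=w^{k/p}\,b_k(tw^{-1/p}),\qquad B_k(0,0)=0\qquad(1\le k\le K).$$
Write $B=(B_1,\dots,B_K)$.

**Lemma A.1.** *Each $B_k$ is nonnegative, and is concave and nondecreasing in $w$. Moreover, if $s,t\ge0$ and $w\ge(t+s)^p$, then*
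$$B_k(t,w)\ge\mathrm{El}^k_s(B(t+s,w)).\tag{2}$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. With $w=x^{-p}$, a direct calculation gives
$$\rho_k(x)=\frac{k\,B_{k-1}(1,w)}{(p-k)w+k}.$$
This is a concave function of $w$ divided by a positive affine one, so its superlevel sets are intervals. Hence $\rho_k$ is nondecreasing on $(0,x_k]$.

The function $r(x)=\rho_k(\min\{x,x_k\})$ is therefore continuous and nondecreasing, with $r(0+)=0$ and $r\ge\rho_k$. By Def. 3.2,
$$b_k(1)=0,\qquad -b_k'=r\cdot(-g_k')\ge k\,b_{k-1}.\tag{3}$$
The function $g_k$ decreases to $g_k(1)=0$. So Fubini's theorem gives $b_k(x)=\int_{(0,1]}\min\{g_k(x),g_k(u)\}\,dr(u)$. For $t>0$ this means
$$B_k(t,w)=\int_{(0,1]}\min\big\{t^{k-p}(w-t^p),\;g_k(u)\,w^{k/p}\big\}\,dr(u).$$
The integrand is nonnegative, concave and nondecreasing in $w$. The same holds for $B_k(0,w)=b_k(0)w^{k/p}$.

Finally, (3) gives $-\partial_tB_k\ge kB_{k-1}$. With $t'=t+s$, the induction hypothesis yields
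$$B_k(t,w)\ge B_k(t',w)+k\int_0^s\mathrm{El}_u^{k-1}(B(t',w))\,du=\mathrm{El}^k_s(B(t',w)).\qquad∎$$

### A.1 The upper bound

We show by induction on $i$ that
$$v_k^{(i)}(c)\le B_k(t,f_p(c,t))$$
for all $k\le K$ and $t\ge0$ with $f_p(c,t)<\infty$. The left side vanishes if $i=0$ or $c\in C$.

Let $c\notin C$ and $\alpha\in A(c)$. The function $w'=f_p(\cdot,t+1)$ satisfies $w'\ge(t+1)^p$ and $\int w'\,d\alpha\le f_p(c,t)$. The induction hypothesis, (2) and Jensen's inequality give, in turn,
$$\int\mathrm{El}_1^k(v^{(i)})\,d\alpha\le\int\mathrm{El}_1^k(B(t+1,w'))\,d\alpha\le\int B_k(t,w')\,d\alpha\le B_k(t,f_p(c,t)).$$
Taking the supremum over $\alpha$ completes the step. Part 1 follows with $t=0$ and $i\to\infty$.

### A.2 Optimality

For $t\ge0$ and $w\ge t^p$, let $\beta_k(t,w)$ be the supremum of
$$\liminf_{N\to\infty}N^{-k}v_k^{\Gamma_N}$$
over all families $(\Gamma_N)_{N>0}$ of finite acyclic pCFGs such that
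$$\limsup_{N\to\infty}N^{-p}f_p^{\Gamma_N}(c_{\mathrm{init}},Nt)\le w .$$
Put $\beta_0=1$. The program that stops at once shows $\beta_k\ge0$, and Prop. 3.1 shows $\beta_k<\infty$. By (1), shifting $Nt$ by a bounded amount does not affect the constraint. We record three properties.

(a) *$\beta_k(\lambda t,\lambda^pw)=\lambda^k\beta_k(t,w)$ for $\lambda>0$.* Rescale the real parameter $N$.

(b) *$\beta_k$ is concave in $w$.* Choose between two families by an initial coin toss. The new $f_p$ is the average of the two old ones at time $Nt+1$. The new $v_k$ is at least the average of the old ones.

(c) *$\beta_k(t,w)\ge\beta_k(t+s,w)+ks\,\beta_{k-1}(t+s,w)$ if $s\ge0$ and $w\ge(t+s)^p$.* Take families that nearly attain the two suprema on the right. Wait $\lfloor Ns\rfloor$ steps, and then choose between them at a nondeterministic location $q$. The new $f_p$ is the maximum of the old ones at time $N(t+s)+O(1)$, so the constraint holds. Each component of $v(q)$ dominates the corresponding component of both programs. The new initial value is
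$$\mathrm{El}^k_{\lfloor Ns\rfloor}(v(q))\ge v_k(q)+k\lfloor Ns\rfloor v_{k-1}(q),$$
which proves (c).

We now show by induction on $k$ that $\beta(x):=\beta_k(x,1)$ satisfies $\beta\ge b_k$ on $[0,1]$. By (b) and nonnegativity, $\beta_k(1,w)/(w-1)$ is nonincreasing for $w>1$. By (a), with $w=x^{-p}$, this says that $\beta/g_k$ is nondecreasing on $(0,1)$.

Combining this with (c) and the induction hypothesis, for $0<x<u<1$ we get
$$k(u-x)\,b_{k-1}(u)\le\beta(x)-\beta(u)\le\frac{\beta(u)}{g_k(u)}\big(g_k(x)-g_k(u)\big).$$
Dividing by $u-x$ and letting $x\uparrow u$ gives $\beta(u)/g_k(u)\ge\rho_k(u)$. By monotonicity, $\beta\ge\rho_k(x_k)g_k=b_k$ on $[x_k,1)$. At $1$ the inequality $\beta\ge b_k$ is trivial.

For $x<x_k$, apply (c) along finer and finer partitions of $[x,x_k]$. This gives
$$\beta(x)\ge\beta(x_k)+k\int_x^{x_k}b_{k-1}\ge b_k(x).$$
In particular $\beta_K(0,1)\ge\Lambda_{K,p}$, which proves part 2.

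### A.3 Size of the constant

Part 2 and Prop. 3.1 give $\Lambda_{K,p}\le p/(p-K)$. The same argument for $K-1$ gives $b_{K-1}\le b_{K-1}(0)\le p/(p-K+1)\le K$. By (3) and induction, $b_k(x)\ge(1-x)^k$, so $\Lambda_{K,p}\ge1$.

Also by (3), $b_K(0)\ge K\int_0^xb_{K-1}+b_K(x)$ and $b_K(x)\ge\rho_K(x)g_K(x)$. Both are equalities at $x_K$. Hence
$$\Lambda_{K,p}=\max_{0\le x\le1}\left(K\int_0^xb_{K-1}+\frac{Kx(1-x^p)}{p-K+Kx^p}\,b_{K-1}(x)\right).\tag{4}$$

Let $\varepsilon=p-K\downarrow0$. Since $x/(\varepsilon+x^p)\le\varepsilon^{1/p-1}$, the maximum is $O(\varepsilon^{1/p-1})$. The choice $x=\varepsilon^{1/p}$ attains this order. Finally $\varepsilon^{1/p-1/K}\to1$, which proves part 3. ∎

## B Proof of Theorem 3.5

**Upper bound.** Let $\kappa=K2^K$ and $0<\theta\le1$. Put $y=M_K(c)^{1/K}$. For $j<K$, Prop. 3.1 gives $v_j(c)\le Ky^j$. Moreover, $s^{K-j}y^j$ is at most $\theta y^K$ if $s\le\theta y$, and at most $\theta^{1-K}s^K$ otherwise. Therefore, for every $c$ and $s\ge0$,
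$$\mathrm{El}_s^K(v(c))\le v_K(c)+\kappa\big(\theta^{1-K}s^K+\theta M_K(c)\big).\tag{5}$$

Let $a_n=\kappa(\theta^{1-K}+n\theta)$. We prove by induction on $n\ge0$ that $v_K(c)\le a_nM_K(c)$ whenever runs from $c$ visit at most $n$ nondeterministic configurations at *positive* times before $C$. We may assume $c\notin C$ and $M_K(c)<\infty$.

Let $\tau$ be the first positive time at which the run $c_0c_1\dots$ is in $C$ or is nondeterministic. It is almost surely finite. Up to time $\tau$, the only choice is the first distribution $\alpha\in A(c)$.

If $c'\notin C$ and $A(c')=\{\alpha'\}$, then $\mathrm{El}^K_s(v^{(i+1)}(c'))=\int\mathrm{El}^K_{s+1}(v^{(i)})\,d\alpha'$. Use this to unfold $v_K^{(i)}(c)$ for $\min\{\tau,i\}$ steps. On $\{\tau>i\}$ the resulting integrand is $i^K\le\tau^K$. Letting $i\to\infty$, we obtain
$$v_K(c)\le\sup_\alpha\mathbb E_\alpha\big[\mathrm{El}^K_\tau(v(c_\tau))\big].$$

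By (5) and the induction hypothesis, or because $c_\tau\in C$ when $n=0$,
$$\mathrm{El}^K_\tau(v(c_\tau))\le a_n\big(\tau^K+M_K(c_\tau)\big)\le a_nf_K(c_\tau,\tau).$$
By Fact 2.2, the process $f_K(c_t,t)$ stopped at $T$ is a nonnegative supermartingale. So $\mathbb E_\alpha[f_K(c_\tau,\tau)]\le M_K(c)$, which completes the induction. Now take $\theta=n^{-1/K}$.

**Lower bound.** Let $\ell=\lceil n^{1/K}\rceil$. For $0\le i<n$, stage $i$ starts at a location $u_i$, waits $2^i$ steps, and reaches a nondeterministic location $q_i$. There are two options at $q_i$:

- wait $\ell2^i$ steps and stop;
- toss a coin, moving to $u_{i+1}$ with probability $2^{-K}$ and stopping otherwise.

The location $u_n$ is terminal.

The pCFG is finite acyclic, so deterministic schedulers attain $M_K$. Such a scheduler is determined by the first stage, if any, at which it takes the long wait. Stage $i$ is reached with probability at most $2^{-Ki}$. A run ending there has length $O(2^i)$ after a coin toss and $O(\ell2^i)$ after a long wait. Hence $M_K(u_0)=O(n+\ell^K)=O(n)$.

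On the other hand, $v_{K-1}(q_i)\ge(\ell2^i)^{K-1}$ and $v_K(q_i)\ge2^{-K}v_K(u_{i+1})$. Thus
$$v_K(u_i)=\mathrm{El}^K_{2^i}(v(q_i))\ge2^{-K}v_K(u_{i+1})+K\ell^{K-1}2^{Ki}.$$
It follows that $v_K(u_0)\ge Kn\ell^{K-1}\ge Kn^{2-1/K}$. ∎

## C Proof of Theorem 5.2

### C.1 The programs

Consider the countable Markov decision process with actions $0$ and $1$, initial state $h_0$, and the following transitions.

- From $h_n$, move to $(n,j)$ with $j$ uniform on $\{0,\dots,n\}$. We call this a *draw* at level $n$.
- From $(n,n)$, move to $h_{n+1}$ with probability $2^{-K}$, and stop otherwise. We call this a *level coin*.
- From $(n,j)$ with $j<n$, action $0$ (*decline*) returns to $h_n$. Action $1$ (*accept*) stops with probability $2^{-K(n-j)}$, and otherwise returns to $h_n$ through a chain of $2^j$ waiting states.

The action matters only in the last case. Code the states by natural numbers, and let $\Gamma$ be the pCFG of the following program, started with $s=z=h_0$ and $a=0$.

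```
while s != stop do
  a := ndet{0,1};  z := Unif[0,1];  z := next(s,a,z);  s := z
od
```

Here $\mathrm{next}(s,a,\cdot)$ is constant on consecutive intervals whose lengths are the transition probabilities. One transition takes five steps of $\Gamma$. Since $z=s$ just before sampling, each pair $(s,a)$ has only one reachable sampling configuration.

The pCFG $\Gamma_L$ is the same, except that $(L,L)$ always stops.

### C.2 The moments are bounded

Let $R$ be the number of draws and $W$ the number of visits to waiting states. Then $T=5(2R+W)+1$.

Sample all draws and level coins in advance. Let $R_n$ be the index of the first draw equal to $n$ at level $n$. It is geometric with mean $n+1$. Level $n$ can be reached only if the first $n$ level coins succeed, an event of probability $2^{-Kn}$ independent of $R_n$. So, under every scheduler,
$$\|R\|_K\le\sum_n2^{-n}\|R_n\|_K<\infty .$$
In $\Gamma_L$ we have $R\le\sum_{n\le L}R_n$ and $W\le2^LR$, so all its moments are finite.

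To bound $W$ uniformly, put $\delta=2^{-K-3}$ and $H=2(1+1/\delta)^K$. Let $t$ be the number of visits to waiting states so far. Define the potential
$$\Phi=2t^K+H2^{Kn}\ \text{ at }h_n,\qquad\Phi=t^K\ \text{ after stopping}.$$
Consider one round, from $h_n$ to the next visit to some $h_{n'}$ or to stopping. Given the draw $j$, the expected change of $\Phi$ is as follows.

- If $j=n$, it is at most $-(1-2^{-K})t^K\le-t^K/2$.
- If an offer is declined, it is $0$.
- If an offer of length $u=2^j$ is accepted, it is at most $2(t+u)^K-2t^K-Hu^K$. This is nonpositive for $u>\delta t$, and at most $2^{K+1}ut^{K-1}$ for $u\le\delta t$.

The powers of two not exceeding $\delta t$ sum to at most $2\delta t$. So the positive changes, summed over $j$, are at most $2^{K+2}\delta t^K=t^K/2$. All draws are equally likely, so $\Phi$ is a supermartingale over rounds. By Fatou's lemma, $\mathbb E[W^K]\le H$. This bounds $M_K$ uniformly for $\Gamma$ and all $\Gamma_L$.

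### C.3 A second program with the same views

Fix a sound $m$-dimensional rule and a certificate $\eta$ for $\Gamma$ or $\Gamma_L$. Restrict $\eta$ to the reachable configurations, which form a Borel invariant. Independently of $\eta$ and $L$, fix a function $r:\mathbb N\to\mathbb N$ that takes every positive value infinitely often and satisfies $4(m+1)r(n)\le n$.

Consider a level $n$ with $r=r(n)\ge1$. Put
$$N=2(m+1)r,\qquad J=\{j\mid N<n-j\le2N\},$$
so that $|J|=N$. Let $c$ be the sampling configuration for $(h_n,0)$, and let $c_z$ be its successor with sample $z$. Let $e_j\in[0,\infty]^m$ be the average of $\Psi_{\eta(c)}(\eta(c_z))$ over the interval of those $z$ that lead to $(n,j)$. The only expectation in the view at $c$ is $\sum_je_j/(n+1)$.

Ignore for now the coordinates in which some $e_j$ is infinite. By Carathéodory's theorem,
$$\frac1N\sum_{j\in J}e_j=\sum_{j\in J}\lambda_je_j$$
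for a probability vector $\lambda$ with at most $m+1$ nonzero entries. Define
$$\alpha'_j=\frac{1+N\lambda_j}{2(n+1)}\quad(j\in J),\qquad\alpha'_j=\frac1{n+1}\quad(j\notin J).$$
This is a probability vector with $\sum_j\alpha'_je_j=\sum_je_j/(n+1)$. The equality also holds in the ignored coordinates, because all weights are positive. Some $j_n\in J$ has $\lambda_{j_n}\ge1/(m+1)$, and hence
$$\alpha'_{j_n}\ge\frac r{n+1}=r\,\alpha'_n.\tag{6}$$

Partition $[0,1]$ into consecutive intervals of lengths $\alpha'_0,\dots,\alpha'_n$. Let $\psi_n$ be the increasing bijection of $[0,1]$ that maps each of them affinely onto the corresponding original interval.

Define $\Gamma'$ by replacing $\mathrm{next}(h_n,0,z)$ with $\mathrm{next}(h_n,0,\psi_n(z))$ at all such levels. Put $\eta'(c_z)=\eta(c_{\psi_n(z)})$ at those levels, and $\eta'=\eta$ elsewhere.

The view of $\eta'$ at $c_z$ is the view of $\eta$ at $c_{\psi_n(z)}$. At $c$, the set of successor values is unchanged. The expectation is $\sum_j\alpha'_je_j$, which is also unchanged. All other views are identical. Thus $\eta'$ is a certificate for $\Gamma'$ with the same bound as $\eta$. By soundness, that bound is at least $M_K^{\Gamma'}$.

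### C.4 The second program has a large moment

Fix $r\ge1$ and let $N=2(m+1)r$. Consider the first $N2^{2KN}$ levels with $r(n)=r$. In the truncated case, assume $L$ is large enough to include them. This requirement depends only on $r$, $m$ and $K$.

At least $2^{2KN}$ of these levels share the same value $i=n-j_n\in(N,2N]$. Put $\pi=2^{-Ki}$, so that $r\pi\le1/4$. Let $Q=\lfloor1/(2r\pi)\rfloor$. Then $1/(4r\pi)\le Q\le2^{2KN}$, and we select $Q$ of the levels sharing $i$.

Let the scheduler accept the first $r$ offers $j_n$ at each selected level $n$, and play action $0$ everywhere else. It accepts at most $Qr$ offers, each with stopping probability $\pi$. Sample these $Qr$ acceptance coins in advance, together with the draws and level coins. For a selected level $n$, the following three events are independent.

- The first $n$ level coins succeed. This has probability $2^{-Kn}$.
- None of the $Qr$ acceptance coins says stop. This has probability at least $1-Qr\pi\ge1/2$.
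- At level $n$, the value $j_n$ is drawn $r$ times before $n$ is drawn. By (6), this has probability at least $(r/(r+1))^r\ge1/3$.

When all three occur, the run almost surely makes $W_n=r2^{n-i}$ visits to waiting states at level $n$. Since $T^K\ge\sum_nW_n^K$, we get
$$M_K^{\Gamma'}\ge\sum_{n\text{ selected}}\frac{2^{-Kn}}6\,(r2^{n-i})^K=\frac{Q\,r^K\pi}6\ge\frac{r^{K-1}}{24}.$$

For $\Gamma$ this holds for every $r$. As $K\ge2$, we get $M_K^{\Gamma'}=\infty$, so the bound of $\eta$ is infinite. This proves part 1.

For each $r$ and all sufficiently large $L$, every certificate for $\Gamma_L$ has bound at least $r^{K-1}/24$. This proves part 2. ∎
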